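\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PD}{\mathcal{P}(\pi_{DPM})}
\newcommand{\PR}{\mathcal{P}(\pi_{R})}
\newcommand{\PB}{\underline{\mathcal{P}}}
\newcommand{\proofof}[1]{\begin{center}\textbf{Proof of #1}\end{center}}

\title{Sharp Rank and Productivity Guarantees for Balanced Task Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\textit{Highsmith (2026) shows that efficient and balanced task allocations approach maximum productivity in large random markets when weights are equal, no task type is much more common than average, and task types grow no faster than workers. I find the exact condition. With bounded weight ratios, productivity approaches its maximum if and only if the number of workers diverges and the largest arrival share vanishes. I also find the exact order of the expected rank. Under his log-concavity assumption, with $n$ workers, $\ell$ task types, and workload Herfindahl index $H$, it is within absolute constants of $\ell(1/n+H)$ in every market. This proves his conjecture of constant expected rank. In his markets, the share of work outside a worker's top $K$ types is of order at most $e^{-\gamma\sqrt K}$, against the earlier $(\log K)/K$. The exponent is optimal, and the constant rank bound fails without log-concavity. Finally, his mechanism is strictly more productive than Rotation at every market size.} (JEL D47)
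\end{minipage}
\end{center}

\section{Introduction}

A firm that must give its workers equal workloads can still decide who does which task. Highsmith (2026) proposes the Dynamic Pseudomarket Mechanism (DPM) for this purpose. DPM selects an allocation that is Pareto efficient and balanced in expectation. It is meant to replace Rotation, which hands out tasks in turn. Since DPM responds to preferences and not to output, the firm needs to know what it does to productivity.

Highsmith answers this when preferences and productivity are positively related. With two task types, he gives an estimable bound $\PB$ that lies between the productivities of Rotation and DPM. His General Robustness theorem (Theorem 5 there) extends the conclusion to many types in large enough markets. It requires \textit{weak diversity}: task weights are equal, no type arrives more than a constant multiple as often as the average type, and the number of types is at most a constant multiple of the number of workers. The theorem rests on a rank estimate. The expected share of a worker's allocation outside her $K$ favorite types is $O((\log K)/K)$, which gives expected rank $O(\log^2\ell)$ with $\ell$ types. He conjectures that the expected rank is constant or nearly so.

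I sharpen both the estimate and the theorem. One number governs the answer. With $n$ workers, let $m_x$ be the share of total workload due to type $x$, and set
\[\delta:=\frac1n+\sum_x m_x^2 .\]

First, under Highsmith's log-concavity assumption, the expected rank in an efficient and balanced allocation is of order exactly $\ell\delta$ (Theorem \ref{thm:rank}). The constants are absolute, and market size, arrivals, and weights are unrestricted. No balanced allocation does better by more than a constant factor. Weak diversity keeps $\ell\delta$ bounded, so the conjecture follows, and the share outside the top $K$ is at most $Ce^{-\gamma\sqrt K}$. The square root cannot be improved (Proposition \ref{prop:tail}). Without log-concavity, the expected rank can grow logarithmically (Proposition \ref{prop:irregular}).

Second, DPM is strictly more productive than Rotation in every market with at least two workers and two types (Theorem \ref{thm:direction}). The directional prediction therefore needs no large market, no condition on weights, and no log-concavity.

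Third, weak diversity can be replaced by the single condition $\delta\to0$, as long as the ratio of the largest to the smallest weight is bounded. This condition is necessary and sufficient for productivity to approach its maximum, and it implies the conclusion of General Robustness (Theorem \ref{thm:general}). Some restriction on the market must remain, because $\PB$ can overstate DPM's productivity with three types (Proposition \ref{prop:overstate}).

\subsection*{Running Example}

Highsmith's application assigns foster care cases to caseworkers. Suppose an agency describes cases by ten binary features. This yields $1{,}024$ types, which may be far more than it has caseworkers. Some profiles will also be much more common than others, and some will count for more workload. Each of these features is at odds with weak diversity. For instance, if the $k$-th most common type has frequency proportional to $1/k$, weak diversity fails as $\ell$ grows. Yet the largest arrival share is about $1/\log\ell$, so Theorem \ref{thm:general} applies however slowly the staff grows.

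\subsection*{Literature Contribution}

\textbf{Random Markets.} Che and Tercieux (2018) prove that Pareto efficient matchings approach maximum welfare. Highsmith (2026), the closest work, extends this to fractional and balanced allocations. My Lemma \ref{lem:free} is a weighted version of his argument, which splits the badly assigned mass in half and takes a union bound. In one-to-one markets, expected rank is logarithmic under random serial dictatorship (Knuth 1996), at most of order $\log\log n$ under efficiency-adjusted deferred acceptance (Ortega, Zhao, and Ziegler 2026), and bounded under the rule that minimizes ranks (Nikzad 2022). Here a bounded rank follows from cardinal efficiency and balance alone.

\textbf{Pseudomarkets.} DPM is a pseudomarket in the tradition of Hylland and Zeckhauser (1979), with budgets that adjust to achieve balance. Schumacher (2017) shows that efficient allocations with prescribed bundle sizes are the solutions of a transportation problem in log valuations. I use his theorem throughout. Bai and G\"olz (2021) use related equalizing multipliers in fair division.

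\textbf{Random Assignment Problems.} For uniform costs, Dyer, Frieze, and McDiarmid (1986) bound the expected optimum of a random linear program. Together with Schumacher's theorem, their inequality already gives bounded expected rank under weak diversity when $\log v$ is uniform. For square problems with exponential costs, Aldous (2001) shows that a row gets its $k$-th best entry with limiting probability $2^{-k}$. W\"astlund (2012) and Larsson (2014) treat power-law costs, and Mordant (2026) describes the dual variables for uniform costs. For a general distribution, a bound on total cost need not control ranks. I bound the dual variables directly, uniformly over log-concave distributions and over workload shares. Resampling and planting are standard devices, and the exchange argument I combine with them is in the spirit of the decomposition lemma of Demange and Gale (1985).

\textit{Roadmap:} Section 2 sets up the model. Section 3 studies ranks and Section 4 productivity. Section 5 concludes. The proofs are in the appendices.

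\section{Preliminaries}

\textbf{Notation.} $C$ and $\gamma$ denote positive absolute constants that may change from line to line. I write $z_+:=\max\{z,0\}$.

\textbf{Agents and Objects.} The model is Highsmith's. There is a set $I$ of $n\ge2$ workers and a set $X$ of $\ell\ge2$ task types. In each period $t\le T$, one task arrives, and it has type $x$ with probability $F_t(x)>0$. Type $x$ has weight $w^x>0$. Its arrival share and workload share are
\[f_x:=\frac1T\sum_{t}F_t(x)\qquad\text{and}\qquad m_x:=\frac{Tf_xw^x}{W_F},\qquad\text{where } W_F:=T\sum_y f_yw^y .\]
Weak diversity means that $w^x=1$, $f_x\le\bar\rho/\ell$, and $\ell\le\bar c\,n$ for fixed $\bar\rho$ and $\bar c$. The \textit{square market} has $\ell=n$, equal weights, and equal arrival shares.

\textbf{Allocations.} An interim allocation gives worker $i$ the probability $q^x_{i,t}$ of receiving $x$ if it arrives at $t$, with $\sum_iq^x_{i,t}\le1$. Her utility is $\sum_{t,x}F_t(x)q^x_{i,t}v_i(x)$. The allocation is \textit{efficient} if no interim allocation Pareto dominates it. The \textit{mass} of the pair $(i,x)$ is
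\[\theta_{ix}:=\frac{w^x}{W_F}\sum_tF_t(x)q^x_{i,t}.\]
The allocation is \textit{balanced} if $\sum_x\theta_{ix}=1/n$ for all $i$. This forces $\sum_i\theta_{ix}=m_x$ for all $x$. I call a non-negative matrix with these row and column sums a \textit{plan}. DPM's interim allocation is efficient and balanced (Highsmith 2026, Theorem 3). I use no other property of it.

\textbf{Valuations.} The valuations $v_i(x)>0$ are i.i.d.\ across $(i,x)$ and atomless, with $\E|\log v_i(x)|<\infty$. The \textit{cost} of a pair is $c_{ix}:=-\log v_i(x)$. It has distribution function $G$ and strictly increasing quantile function $Q$. Thus $c_{ix}=Q(U_{ix})$, where the \textit{quantiles} $U_{ix}=G(c_{ix})$ are independent and uniform on $(0,1)$. A small quantile means a well-liked task.

\begin{assumption}\label{as:lc}
\textit{(Log-Concavity)} $\log G$ is concave.
\end{assumption}

Highsmith assumes that $\log v_i(x)$ has bounded support and a log-concave density. A log-concave density has a log-concave distribution function (Bagnoli and Bergstrom 2005), so Assumption \ref{as:lc} is weaker. I impose it only where stated.

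\textbf{Potentials.} Schumacher (2017, Theorem 3.3) considers non-negative matrices with given positive row and column sums, and linear objectives $\sum_xb_{ix}\theta_{ix}$ with $b_{ix}>0$. He proves that such a matrix is Pareto efficient among all non-negative matrices with those column sums if and only if it maximizes $\sum\theta_{ix}\log b_{ix}$ subject to both sets of sums. Here utility is $W_F\sum_x\theta_{ix}v_i(x)/w^x$, and any matrix with column sums $m_x$ is implemented by $q_{i,t}^x=\theta_{ix}/m_x$. The weights only add a constant to the logarithmic objective. Hence:

\begin{lemma}\label{lem:ot}
\textit{(Schumacher)} A balanced allocation is efficient if and only if its plan minimizes $\sum_{i,x}\theta_{ix}c_{ix}$. By duality, this holds if and only if there are \textit{potentials} $\alpha_i,\beta_x$ with
\begin{equation}\label{eq:dual}
\alpha_i+\beta_x\le c_{ix}\ \text{ for all }(i,x),\qquad\text{with equality whenever }\theta_{ix}>0 .
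\end{equation}
\end{lemma}

Two distinct extreme plans have equal cost with probability zero. The optimal plan is therefore almost surely unique, and equilibrium selection in DPM is irrelevant. Potentials need not be unique, so I fix a measurable selection.

\textbf{Ranks.} Draw the valuations, then draw a pair $(i,x)$ with probability $\theta_{ix}$. Let $U$ be its quantile, and let $R$ be the position of $x$ in $i$'s ranking of $X$, with $R=1$ for her favorite. By symmetry, $\Pr(R>K)$ is each worker's expected share of workload outside her top $K$ types under DPM.

\section{Ranks Under Efficiency and Balance}

\subsection{The Rank Bound}

\begin{theorem}\label{thm:rank}
\textit{(Expected Rank)} Under Assumption \ref{as:lc}, in every market, efficient and balanced allocations satisfy
\[\frac{\ell\delta}{4}\le\E[R]\le C\ell\delta\qquad\text{and}\qquad\frac\delta4\le\E[U]\le C\delta .\]
Moreover, with $\Delta:=\ell/n+\ell\max_xm_x$, for all $K\ge1$:
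\[\Pr(R>K)\le C\exp\big(-\gamma\sqrt{K/\Delta}\big).\]
The two lower bounds hold for every balanced allocation rule, with or without Assumption \ref{as:lc}.
\end{theorem}

Two kinds of scarcity explain the lower bound. A type has only $n$ workers to choose from, and a type with share $m_x$ must be spread over at least that fraction of them. The theorem says that DPM loses only a constant factor beyond these unavoidable losses.

\begin{corollary}\label{cor:constant}
\textit{(Constant Rank)} Under Assumption \ref{as:lc}, the expected rank is bounded along a sequence of markets if and only if $\ell/n$ and $\ell\sum_xm_x^2$ are bounded. Under weak diversity, $\E[R]\le C(\bar c+\bar\rho)$ and $\Pr(R>K)\le C\exp(-\gamma\sqrt{K/(\bar c+\bar\rho)})$.
\end{corollary}

This is immediate, since weak diversity gives $\ell\delta\le\Delta\le\bar c+\bar\rho$. It proves the conjecture in Highsmith (2026, Section 4.4) for efficient and balanced allocations under the standing assumptions of that section.

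\subsubsection*{Proof Sketch}

By \eqref{eq:dual}, a disliked pair $(i,x)$ is used only if $\alpha_i+\beta_x$ is large. Union bounds control the potentials of all but a small fixed fraction of workers. They are too coarse for the remaining workers, who determine whether the expected rank is bounded.

To handle a given pair, I take $k$ workers who like $x$ and build a second market in which they are replaced by $k$ substitutes. The substitutes are coupled with worker $i$ so that she likes, up to a factor $k$ in quantile, any task that one of them likes. The second market is an ordinary random market, so with probability $1-e^{-\Omega(k)}$ most substitutes have ordinary potentials. An exchange argument between the two markets then shows that $\alpha_i$ is not much above the potential of one of the $k$ original workers. That worker likes $x$, which caps $\alpha_i+\beta_x$. One factor of $k$ is lost in finding $k$ workers who like $x$, and another in the coupling. Log-concavity lets these factors multiply, which gives $K\approx k^2$.

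\subsection{Limits of the Bound}

\begin{proposition}\label{prop:tail}
\textit{(Optimal Exponent)} For every $K\ge1$ and all large enough $n$, there is a log-concave density for $\log v$ with bounded support such that $\Pr(R>K)\ge e^{-C\sqrt K}$ under DPM in the square market.
\end{proposition}

\begin{proposition}\label{prop:irregular}
\textit{(Role of Log-Concavity)} There is a valuation distribution with a density on $[1/e,1]$ such that $\E[R]\ge\gamma\log n$ under DPM in the square market for infinitely many $n$.
\end{proposition}

Ordinal preferences are uniformly random under every distribution in the model. Proposition \ref{prop:irregular} therefore shows that no argument using only ordinal consequences of efficiency, such as the absence of trading cycles, could prove Corollary \ref{cor:constant}.

\section{Connecting Ranks to Productivity}

\subsection{Setup}

As in Highsmith's linear specification, worker $i$'s expected output on a task of type $x$, given all valuations, is $\psi(v_i(x))$. The function $\psi$ is non-negative and strictly increasing, and $\E[\psi(v_i(x))]<\infty$. Write $g(u):=\psi(e^{-Q(u)})$, which is strictly decreasing, and $\bar\psi:=\lim_{u\downarrow0}g(u)$. Expected output per task under a mechanism $\pi$ with masses $\theta$ is
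\begin{equation}\label{eq:prod}
\mathcal P(\pi)=\sum_{i,x}\frac{f_x}{m_x}\,\E[\theta_{ix}\,g(U_{ix})].
\end{equation}
Rotation ignores valuations, so $\PR=\int_0^1g(u)\,du$.

Let $g^+$ and $g^-$ be the means of $\psi$ at the larger and the smaller of two independent valuations. Let $h_k$ be the probability of at least $k$ heads in $n$ fair tosses. For two types $x$ and $y$, put
\[\kappa:=\frac{nm_x}{m_x+m_y},\qquad p_{xy}:=\frac1\kappa\sum_{k=1}^n\min\{1,(\kappa-k+1)_+\}\,h_k .\]
With i.i.d.\ valuations, Highsmith's pair-averaged bound can be written as
\begin{equation}\label{eq:bound}
\PB=\frac1{\ell-1}\sum_x\sum_{y\ne x}f_x\big[p_{xy}\,g^++(1-p_{xy})\,g^-\big].
\end{equation}
In particular, $\PB\le g^+<\bar\psi$.

\subsection{Finite Markets}

\begin{theorem}\label{thm:direction}
\textit{(Direction)} In every market, $\PD>\PR$. The inequality is reversed if $\psi$ is strictly decreasing.
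\end{theorem}

The reason is that a worker's mass on a type rises with her valuation for it, whatever the other valuations are. One might hope that the stronger inequality $\PD\ge\PB$ also holds in every market. It does not.

\begin{proposition}\label{prop:overstate}
\textit{(Overstatement)} There is a market with three types, unequal weights, and a log-concave density for $\log v$ with bounded support in which $\PD<\PB$.
\end{proposition}

\subsection{Large Markets}

Fix the valuation distribution, $\psi$, and a number $\Gamma\ge1$. In this subsection, all markets satisfy $\max_xw^x\le\Gamma\min_xw^x$. Then $1/\Gamma\le f_x/m_x\le\Gamma$. Since $\max_xm_x^2\le\sum_xm_x^2\le\max_xm_x$, we have $\delta\to0$ exactly when $n\to\infty$ and $\max_xf_x\to0$.

\begin{theorem}\label{thm:general}
\textit{(Sharp General Robustness)}
\begin{enumerate}
\item If $\delta\to0$ along a sequence of markets, then $\PD\to\bar\psi$. If $\bar\psi<\infty$ and $\delta\not\to0$, then no balanced mechanism has $\mathcal P(\pi)\to\bar\psi$.
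\item There is $\delta_0>0$ such that, in every market with $\delta\le\delta_0$, $\PD$ exceeds both $\PB$ and DPM's productivity in every two-type market.
\item Suppose that Assumption \ref{as:lc} holds and $b_0u\le\bar\psi-g(u)\le b_1u$ for all $u$. Then in every market,
\[\frac{b_0\,\delta}{4\Gamma}\le\bar\psi-\PD\le C\,\Gamma b_1\delta,\]
and the lower bound holds for every balanced mechanism.
\end{enumerate}
\end{theorem}

Parts 1 and 2 do not use log-concavity. Weak diversity gives $\delta\le(\bar c+\bar\rho)/\ell$, so Part 2 contains Highsmith's Theorem 5. Part 3 covers, for example, uniform valuations with linear $\psi$. His approximate incentive compatibility result (Proposition 4 there) extends in the same way.

\begin{corollary}\label{cor:ic}
\textit{(Incentives)} Suppose that weights are equal and valuations are bounded. A worker's gain per task from her best misreport under DPM has expectation tending to zero whenever $\delta\to0$. It is $O(\delta)$ for uniform valuations.
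\end{corollary}

\section{Conclusion}

The performance of efficient and balanced allocation depends on the number of workers and on the concentration of workload. In this model, a firm need not coarsen its task descriptions to keep the number of types in proportion to its staff. It also need not be large to know the direction of DPM's effect on productivity.

Several limits remain. I treat the i.i.d.\ model of Highsmith's main text, and not the correlated extension in his appendix. The absolute constants in the upper bounds are very large. Theorem \ref{thm:general} needs bounded weight ratios, although Theorems \ref{thm:rank} and \ref{thm:direction} do not. I do not know whether $\PD\ge\PB$ holds in all markets with equal weights and log-concave densities. Without log-concavity, the worst expected rank in the square market lies between orders $\log n$ and $\log^2n$, and I do not determine it.

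\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aldous, D. (2001). The $\zeta(2)$ limit in the random assignment problem. \textit{Random Structures \& Algorithms} 18.

Ahlberg, D., M. Deijfen, and M. Sfragara (2024). Mean field stable matchings. arXiv:2406.04911.

Bagnoli, M. and T. Bergstrom (2005). Log-concave probability and its applications. \textit{Economic Theory} 26.

Bai, Y. and P. G\"olz (2021). Envy-free and Pareto-optimal allocations for agents with asymmetric random valuations. arXiv:2109.08971.

Che, Y.-K. and O. Tercieux (2018). Payoff equivalence of efficient mechanisms in large matching markets. \textit{Theoretical Economics} 13.

Demange, G. and D. Gale (1985). The strategy structure of two-sided matching markets. \textit{Econometrica} 53.

Dyer, M., A. Frieze, and C. McDiarmid (1986). On linear programs with random costs. \textit{Mathematical Programming} 35.

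Erd\H{o}s, P. and A. R\'enyi (1964). On random matrices. \textit{Publ. Math. Inst. Hungar. Acad. Sci.} 8.

Highsmith, T. (2026). Improving and balancing task allocation with market design. arXiv:2607.23222.

Hylland, A. and R. Zeckhauser (1979). The efficient allocation of individuals to positions. \textit{Journal of Political Economy} 87.

Knuth, D. (1996). An exact analysis of stable allocation. \textit{Journal of Algorithms} 20.

Larsson, J. (2014). The minimum perfect matching in pseudo-dimension $0<q<1$. arXiv:1403.3635.

Mordant, G. (2026). A central limit theorem for the random assignment problem. arXiv:2608.05123.

Nikzad, A. (2022). Rank-optimal assignments in uniform markets. \textit{Theoretical Economics} 17.

Ortega, J., G. Zhao, and G. Ziegler (2026). Efficiency adjustments break the logarithmic rank barrier. arXiv:2608.09984.

Schumacher, J. M. (2017). A multi-objective interpretation of optimal transport. arXiv:1703.00289.

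W\"astlund, J. (2012). Replica symmetry of the minimum matching. \textit{Annals of Mathematics} 175.

\endgroup

\appendix

\section{Rank Appendix}

Define
\[\omega_x:=\min\{1,nm_x\},\qquad\nu_x:=\max\{m_x,1/n\},\qquad\delta_x:=\delta+m_x .\]
For every plan,
\begin{equation}\label{eq:basic}
\theta_{ix}\le\frac{\omega_x}{n},\qquad\omega_x\nu_x=m_x,\qquad\sum_x\omega_x\le n,\qquad\frac\delta2\le\sum_xm_x\nu_x\le\delta .
\end{equation}
By Markov's inequality, the types with $\nu_x>\nu$ have total mass at most $\delta/\nu$. I also use the Chernoff estimate $\E e^{\lambda Y}\le\exp((e^\lambda-1)\E Y)$ for a sum $Y$ of independent variables in $[0,1]$. Unless stated otherwise, $\theta$ is the optimal plan.

\subsection{Bounds for Arbitrary Distributions}

For non-empty $S\subseteq I$, let
\[V_y(S):=|S|\min_{j\in S}U_{jy},\qquad\Lambda:=\max_{S\ne\emptyset}\frac1n\sum_y\omega_yV_y(S).\]
For fixed $S$, the $V_y(S)$ are independent and $\Pr(V_y(S)>z)\le e^{-z}$. For $s\ge0$ and $0\le\lambda\le1/2$, integration gives $\E e^{\lambda(V_y(S)-s)_+}\le1+2\lambda e^{-s}$. Taking $\lambda=\omega_y/2$ and multiplying over $y$:
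\begin{equation}\label{eq:mgf}
\E\exp\Big(\frac12\sum_y\omega_y(V_y(S)-s)_+\Big)\le\exp(ne^{-s}).
\end{equation}
Setting $s=0$ and summing over $S$ gives $\E e^{n\Lambda/2}\le(2e)^n$. Therefore
\begin{equation}\label{eq:Lambda}
\E\Lambda\le4\qquad\text{and}\qquad\Pr(\Lambda>4)\le(2/e)^n .
\end{equation}

\begin{lemma}\label{lem:free}
Let $M$ be the mass of pairs $(j,y)$ with $U_{jy}>u$ and $\nu_y\le\nu$. Then $M\le2\sqrt{\Lambda\nu/u}$ and $\E M\le4\sqrt{\nu/u}$. Consequently, $\Pr(U>u)\le5(\delta/u)^{1/3}$.
\end{lemma}

\begin{proof}
Suppose that $M>0$, and let $\alpha^\circ$ be a median of $\alpha_j$ over these pairs, weighted by mass. The set $S:=\{j:\alpha_j\ge\alpha^\circ\}$ has $|S|\ge nM/2$ by balance. Let $Z$ be the set of types in those of the pairs that have positive mass and $\alpha_j\le\alpha^\circ$. Then $\sum_{y\in Z}m_y\ge M/2$. For such a pair $(j,y)$ and any $j'\in S$, \eqref{eq:dual} gives
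\[c_{j'y}\ge\alpha_{j'}+\beta_y\ge\alpha_j+\beta_y=c_{jy},\]
so $U_{j'y}>u$. Since $\omega_y\ge m_y/\nu$ on $Z$,
\[\Lambda\ge\frac{|S|u}{n}\sum_{y\in Z}\omega_y\ge\frac{M^2u}{4\nu}.\]
The bound on $\E M$ follows from \eqref{eq:Lambda} and Jensen's inequality. Finally, $\Pr(U>u)\le\delta/\nu+4\sqrt{\nu/u}$. Take $\nu=\delta^{2/3}u^{1/3}$.
\end{proof}

\begin{lemma}\label{lem:convert}
For all $K>0$: $\quad\Pr(U>6K/\ell)-e^{-2K}\le\Pr(R>K)\le\Pr(U>K/(8\ell))+e^{-K}$.
\end{lemma}

\begin{proof}
By balance, the drawn worker is uniform on $I$ and independent of the valuations. So for $u<1$, the number $N(u)$ of her quantiles that are at most $u$ is Binomial$(\ell,u)$. If $U\le u$, then $R\le N(u)$. If $U>u$, then $R>N(u)$. Chernoff's bounds give $\Pr(N(K/(8\ell))>K)\le(e/8)^K\le e^{-K}$ and $\Pr(N(6K/\ell)\le K)\le e^{-2K}$. If a threshold is at least one, the corresponding inequality is trivial.
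\end{proof}

\subsection{Typical Potentials}

Assumption \ref{as:lc} holds for the rest of this appendix. It makes $s\mapsto Q(e^s)$ convex, since this map is the inverse of the increasing concave function $\log G$. Thus
\begin{equation}\label{eq:lc}
Q(ru)-Q(u)\le Q(ru')-Q(u')\qquad\text{for }0<u\le u',\ r\ge1,\ ru'<1 .
\end{equation}

\begin{lemma}\label{lem:typical}
For each $\epsilon\in(0,1/2)$, there are $L\ge1/\epsilon$ and $\gamma_\epsilon>0$, depending only on $\epsilon$, with the following property. If $L\delta<1$, then there is a number $a$, measurable in the valuations, such that with probability at least $1-3e^{-\gamma_\epsilon n}$:
\begin{enumerate}
\item[(a)] $\sum_y\omega_y\,G(a+\beta_y)\le\epsilon$;
\item[(b)] the pairs $(j,y)$ with $\alpha_j>a+Q(L\delta)-Q(\delta)$ or $U_{jy}>L\delta$ have mass at most $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s:=\log(64/\epsilon)$, and choose $\eta\in(0,\epsilon/4]$ with $\eta\log(e/\eta)\le\epsilon/64$. Put $r:=256/\eta^3$, $r':=8s/\epsilon$, and $L:=rr'$. Consider three events:
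\begin{enumerate}
\item[(E1)] $\Lambda\le4$;
\item[(E2)] $\sum_y\omega_y(V_y(S)-s)_+\le\epsilon n/8$ for every $S$ with $|S|\ge(1-\eta)n$;
\item[(E3)] $\sum_{j,y}\omega_y\one\{U_{jy}\le\eta\nu_y/16\}\le\eta n/4$.
\end{enumerate}
(E1) fails with probability at most $(2/e)^n$. There are at most $(e/\eta)^{\eta n}\le e^{\epsilon n/64}$ sets in (E2), so by \eqref{eq:mgf} it fails with probability at most $e^{-\epsilon n/32}$. The sum in (E3) has mean $\eta n/16$, so by the Chernoff estimate with $\lambda=1$ it fails with probability at most $e^{-\eta n/8}$. Suppose that all three events hold.

Let $I^-$ and $I^+$ consist of $\lceil\eta n\rceil$ workers with the lowest and the highest potentials, respectively. Set $\alpha^-:=\max_{I^-}\alpha_j$, $\alpha^+:=\min_{I^+}\alpha_j$, and
\[a:=\alpha^--[Q(r'\delta)-Q(\delta)].\]

\textbf{Step 1.} $\alpha^+-\alpha^-\le Q(r\delta)-Q(\delta)$.

The workers in $I^-$ hold mass at least $\eta$. Pairs with $U_{jy}\le\eta\nu_y/16$ have mass at most $\eta/4$, by (E3) and \eqref{eq:basic}. Types with $\nu_y>4\delta/\eta$ have mass at most $\eta/4$. By (E1),
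\[\sum_ym_y\frac{\min_{j\in I^+}U_{jy}}{\nu_y}=\frac1{|I^+|}\sum_y\omega_yV_y(I^+)\le\frac4\eta,\]
so types with $\min_{j\in I^+}U_{jy}>16\nu_y/\eta^2$ also have mass at most $\eta/4$.

Some pair $(j,y)$ with $j\in I^-$ and $\theta_{jy}>0$ avoids all three classes. Put $b:=\eta\nu_y/16$. Then $b\le\delta$, $U_{jy}>b$, and $U_{j'y}\le rb$ for some $j'\in I^+$. By \eqref{eq:dual} and \eqref{eq:lc},
\[\alpha^+-\alpha^-\le\alpha_{j'}-\alpha_j\le c_{j'y}-c_{jy}\le Q(rb)-Q(b)\le Q(r\delta)-Q(\delta).\]

\textbf{Step 2.} Part (a) holds.

The set $S:=\{j:\alpha_j\ge\alpha^-\}$ has $|S|\ge(1-\eta)n\ge n/2$. Write $V_y=V_y(S)$. By \eqref{eq:dual}, $\alpha^-+\beta_y\le Q(V_y/|S|)$ for every $y$. If $V_y\le2s$, then $V_y/|S|\le r'\epsilon/(2n)$. Since $\epsilon/(2n)\le\delta$, \eqref{eq:lc} gives $a+\beta_y\le Q(\epsilon/(2n))$. If $V_y>2s$, then $G(a+\beta_y)\le2V_y/n\le4(V_y-s)/n$. By (E2),
\[\sum_y\omega_yG(a+\beta_y)\le\frac\epsilon2+\frac4n\sum_y\omega_y(V_y-s)_+\le\epsilon .\]

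\textbf{Step 3.} Part (b) holds.

By \eqref{eq:lc}, $Q(r'\delta)-Q(\delta)\le Q(L\delta)-Q(r\delta)$. Step 1 then gives $\alpha^+\le a+Q(L\delta)-Q(\delta)$. Workers with $\alpha_j>\alpha^+$ hold mass at most $\eta$. Types with $\nu_y>\delta/\eta$ have mass at most $\eta$. By Lemma \ref{lem:free} and (E1), the remaining pairs with $U_{jy}>L\delta$ have mass at most $4/\sqrt{\eta L}\le\eta$. The total is at most $3\eta\le\epsilon$.
\end{proof}

\subsection{The Potential of a Given Pair}

Fix $\epsilon:=2^{-64}$ and the corresponding $L$ from Lemma \ref{lem:typical}.

\begin{lemma}\label{lem:key}
Fix a pair $(i,x)$ and condition on any value of $U_{ix}$. For every integer $k\ge4$ with $L^2k^2\delta_x<1$:
\[\Pr\big(\alpha_i+\beta_x>Q(L^2k^2\delta_x)\big)\le C2^{-k}.\]
\end{lemma}

\begin{proof}
Let $u:=Lk\delta_x$, and let $\mathcal B$ be the event $\alpha_i+\beta_x>Q(Lku)$. The hypotheses give
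\[m_x\le\epsilon,\qquad k^2<n,\qquad u\ge\max\{L\delta,\ 32m_x,\ 16k/n\}.\]
Define
\[N:=\{j\ne i:U_{jx}\le u\},\qquad N':=\{j\in N:\theta_{jx}\le1/(4n)\}.\]

\textbf{Step 1.} Coupling two markets.

Define a probability $\Pr^*$ as follows. Draw an auxiliary market with i.i.d.\ uniform quantiles $U'_{jy}$. Its costs, optimal plan, and potentials carry primes. Independently, draw a uniform $k$-subset $J$ of $I\setminus\{i\}$. Build the original market by these rules:
\begin{itemize}
\item Workers $j\notin J\cup\{i\}$ have $U_{jy}=U'_{jy}$ for all $y$.
\item Workers $j\in J$ get fresh independent quantiles. These are uniform on $(0,1)$ for $y\ne x$ and uniform on $(0,u)$ for $y=x$.
\item Worker $i$ keeps her fixed value $U_{ix}$. For $y\ne x$, she has $U_{iy}=1-(1-\min_{j\in J}U'_{jy})^k$.
\end{itemize}
Given $J$, worker $i$'s quantiles for $y\ne x$ are i.i.d.\ uniform and independent of the other workers' quantiles in the original market. They satisfy
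\begin{equation}\label{eq:link}
U_{iy}\le kU'_{jy}\qquad\text{for all }j\in J,\ y\ne x .
\end{equation}
So given $J$, the original market has its true law conditioned on $J\subseteq N$, an event of probability $u^k$. Averaging over $J$,
\[{\Pr}^*(\mathcal B,\ J\subseteq N')=u^{-k}\,\E\left[\one_{\mathcal B}\binom{|N'|}{k}\Big/\binom{n-1}{k}\right].\]
The mean of $|N|$ is at least $nu/2$, so $\Pr(|N|<nu/4)\le e^{-nu/16}\le e^{-k}$. Also $|N\setminus N'|\le4nm_x\le nu/8$. If $|N|\ge nu/4$, then $|N'|-k\ge nu/16$, and the ratio of binomial coefficients is at least $(u/16)^k$. Therefore
\begin{equation}\label{eq:plant}
\Pr(\mathcal B)\le e^{-k}+16^k\,{\Pr}^*(\mathcal B,\ J\subseteq N').
\end{equation}

\textbf{Step 2.} Three likely events.

The first event is that the auxiliary market satisfies (a) and (b) of Lemma \ref{lem:typical}. Condition on such a market, let $a$ be its number from the lemma, and put $h:=Q(L\delta)-Q(\delta)$. Call $(j,y)$ \textit{regular} if
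\[\theta'_{jy}>0,\qquad y\ne x,\qquad\alpha'_j\le a+h,\qquad U'_{jy}\le L\delta .\]
The other pairs have $\theta'$-mass at most $2\epsilon$. So at most $16\epsilon n$ workers have more than one eighth of their mass on irregular pairs. By a union bound, $J$ contains at least $k/8$ of these workers with probability at most $2^k(32\epsilon)^{k/8}\le32^{-k}$. The second event is that it contains fewer. In that case, the regular pairs of workers in $J$ have $\theta'$-mass at least $(7/8)^2k/n>3k/(4n)$.

The third event is that
\[\Xi:=\sum_{j\in J}\sum_{y\ne x}\omega_y\one\{c_{jy}\le a+\beta'_y\}<\frac k4 .\]
Given the auxiliary market and $J$, the terms are independent, and $\Xi$ has mean at most $\epsilon k$ by (a). The Chernoff estimate with $\lambda=\log(1/\epsilon)$ bounds the failure probability by $e^k\epsilon^{k/4}\le32^{-k}$.

For the next two steps, suppose that all three events hold and that $J\subseteq N'$.

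\textbf{Step 3.} Let $D_y:=\beta'_y-\beta_y$. There are a regular pair $(j',y')$ with $j'\in J$ and a pair $(j,y)$ with $j\in J$ such that
\[\theta_{jy}>0,\qquad c_{jy}>a+\beta'_y,\qquad D_y\ge D_{y'} .\]

Choose $(j',y')$ to minimize $D_{y'}$ among the regular pairs of workers in $J$, and let $Z:=\{y:D_y\ge D_{y'}\}$. Workers in $J$ hold more than $3k/(4n)$ of $Z$ under $\theta'$.

A worker $j\notin J\cup\{i\}$ has the same costs in both markets. If $\theta_{jy}>0$ and $\theta'_{jz}>0$, then \eqref{eq:dual} gives
\[c_{jy}-\beta_y\le c_{jz}-\beta_z\qquad\text{and}\qquad c_{jz}-\beta'_z\le c_{jy}-\beta'_y .\]
Adding these, $D_y\le D_z$. Hence, if she holds any of $Z$ under $\theta$, her entire $\theta'$-mass lies in $Z$. She therefore holds at least as much of $Z$ under $\theta'$ as under $\theta$. The total mass of $Z$ is the same in both plans, so $J\cup\{i\}$ holds more than $3k/(4n)$ of $Z$ under $\theta$.

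Of this mass, worker $i$ accounts for at most $1/n\le k/(4n)$. The pairs $(j,x)$ with $j\in J$ account for at most $k/(4n)$, because $J\subseteq N'$. The pairs counted in $\Xi$ account for at most $\Xi/n<k/(4n)$. Some pair remains, and it has the stated properties.

\textbf{Step 4.} $\mathcal B$ does not occur.

For the pairs in Step 3,
\begin{align*}
\alpha_j=c_{jy}-\beta_y&>a+D_y\ge a+D_{y'}\\
&=a+c'_{j'y'}-\alpha'_{j'}-\beta_{y'}\\
&\ge\alpha_i-h-(c_{iy'}-c'_{j'y'}).
\end{align*}
The second line uses $\theta'_{j'y'}>0$. The third uses $\alpha'_{j'}\le a+h$ and $\alpha_i+\beta_{y'}\le c_{iy'}$. Since $U'_{j'y'}\le L\delta\le u$, \eqref{eq:link} and \eqref{eq:lc} give
\[c_{iy'}-c'_{j'y'}\le Q(ku)-Q(u)\qquad\text{and}\qquad h\le Q(Lku)-Q(ku).\]
Thus $\alpha_i-\alpha_j<Q(Lku)-Q(u)$. Because $j\in N$, we also have $\alpha_j+\beta_x\le c_{jx}\le Q(u)$. Adding the two inequalities gives $\alpha_i+\beta_x<Q(Lku)$.

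\textbf{Step 5.} The lemma holds.

Steps 2--4 give $\Pr^*(\mathcal B,\ J\subseteq N')\le2\cdot32^{-k}+3e^{-\gamma_\epsilon n}$. By \eqref{eq:plant} and $n>k^2$,
\[\Pr(\mathcal B)\le e^{-k}+2\cdot2^{-k}+3\cdot16^ke^{-\gamma_\epsilon k^2}\le C2^{-k}.\qedhere\]
\end{proof}

For $z\in(0,1)$, apply the lemma with the largest $k$ such that $L^2k^2\delta_x<z$. After enlarging $C$ to cover $k<4$,
\begin{equation}\label{eq:key}
\Pr\big(\alpha_i+\beta_x\ge Q(z)\ \big|\ U_{ix}\big)\le C\exp\big(-\gamma\sqrt{z/\delta_x}\big).
\end{equation}

\proofof{Theorem \ref{thm:rank}}

\textbf{Step 1.} The lower bounds hold for any plan, however it depends on the valuations.

By \eqref{eq:basic}, the probability that the drawn pair has type $x$ and $U\le u$ is at most $\omega_xu$. So $\Pr(U\le u\mid x)\le u/\nu_x$, and $\E[U\mid x]\ge\nu_x/2$. A given worker ranks $x$ at most $K$-th with probability at most $K/\ell$. The same reasoning gives $\E[R\mid x]\ge\ell\nu_x/2$. Average over $x$ and use $\sum_xm_x\nu_x\ge\delta/2$. Assumption \ref{as:lc} was not used.

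\textbf{Step 2.} For the drawn pair $(i,x)$ and all $K\ge0$: $\Pr(U>K\delta_x)\le Ce^{-\gamma\sqrt K}$.

If $U_{ix}=z$ and $\theta_{ix}>0$, then $\alpha_i+\beta_x=Q(z)$. By \eqref{eq:basic} and \eqref{eq:key}, there are absolute constants $C_1,\gamma_1$ such that for each type $x$,
\begin{equation}\label{eq:type}
\sum_i\E\big[\theta_{ix}\one\{U_{ix}>K\delta_x\}\big]\le\omega_x\int_{K\delta_x}^\infty Ce^{-\gamma\sqrt{z/\delta_x}}\,dz\le C_1m_x\Big(1+\frac\delta{\nu_x}\Big)e^{-2\gamma_1\sqrt K}.
\end{equation}
The last inequality uses $\omega_x\delta_x\le m_x(1+\delta/\nu_x)$. It suffices to treat $K\ge1$. Let $\nu:=\delta e^{-\gamma_1\sqrt K}$. By \eqref{eq:type}, types with $\nu_x>\nu$ contribute at most $2C_1e^{-\gamma_1\sqrt K}$. By Lemma \ref{lem:free} with $u=K\delta$, the other types contribute at most $4e^{-\gamma_1\sqrt K/2}$.

\textbf{Step 3.} $\E[U]\le C\delta$.

Types with $m_x\le\delta$ have $\delta_x\le2\delta$, so by Step 2 they contribute at most $C\delta$. A type with $m_x>\delta$ has $\delta_x\le2m_x$ and $\delta/\nu_x\le1$. Integrating \eqref{eq:type} over $K$ shows that it contributes at most $Cm_x^2$. These terms sum to at most $C\delta$.

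\textbf{Step 4.} The upper bounds on ranks hold.

Integrating Lemma \ref{lem:convert} gives $\E[R]\le8\ell\,\E[U]+1\le C\ell\delta$, because $\ell\delta\ge1$. Since $\ell\delta_x\le2\Delta$ for every $x$, the same lemma gives
\[\Pr(R>K)\le\Pr\Big(U>\frac{K}{16\Delta}\,\delta_x\Big)+e^{-K}.\]
Step 2 and $\Delta\ge1$ complete the proof. $\blacksquare$

\section{Productivity Appendix}

\proofof{Theorem \ref{thm:direction}}

Let $\theta$ and $\tilde\theta$ be optimal for cost matrices $c$ and $\tilde c$ that differ only at $(i,x)$. Adding the two optimality inequalities gives $(c_{ix}-\tilde c_{ix})(\theta_{ix}-\tilde\theta_{ix})\le0$. So $\varphi_{ix}(u):=\E[\theta_{ix}\mid U_{ix}=u]$ is non-increasing. Since $\sum_i\theta_{ix}=m_x$, \eqref{eq:prod} gives
\[\PD-\PR=\sum_{i,x}\frac{f_x}{m_x}\operatorname{Cov}\big(\varphi_{ix}(U_{ix}),g(U_{ix})\big).\]
As $g$ is strictly decreasing, each covariance is non-negative, and it is positive unless $\varphi_{ix}$ is almost everywhere constant.

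Suppose that every $\varphi_{ix}$ is constant. Then the optimal plan has expected cost $\E[c_{11}]$. So does the plan $(m_x/n)_{i,x}$, which must therefore be optimal almost surely. All its entries are positive, so \eqref{eq:dual} forces $c_{11}+c_{22}=c_{12}+c_{21}$. This has probability zero, a contradiction. For decreasing $\psi$, the covariances change sign. $\blacksquare$

\proofof{Theorem \ref{thm:general}}

\textbf{Part 1.} The numbers $\theta_{ix}f_x/m_x$ sum to one and lie between $\theta_{ix}/\Gamma$ and $\Gamma\theta_{ix}$. Since $g$ is non-negative and decreasing, Lemma \ref{lem:free} gives, for every $u\in(0,1)$,
\begin{equation}\label{eq:up}
\bar\psi\ge\PD\ge g(u)\big(1-5\Gamma(\delta/u)^{1/3}\big).
\end{equation}
Let $\delta\to0$ and then $u\to0$.

Conversely, any balanced mechanism has $\E[U]\ge\delta/4$. Since $U\le1$, this implies $\Pr(U\ge\delta/8)\ge\delta/8$. If $\bar\psi<\infty$, then
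\begin{equation}\label{eq:down}
\bar\psi-\mathcal P(\pi)\ge\frac{\delta}{8\Gamma}\big(\bar\psi-g(\delta/8)\big).
\end{equation}
The right-hand side is positive and increasing in $\delta$.

\textbf{Part 2.} Every two-type market has $\delta\ge1/2$. If $\bar\psi<\infty$, then \eqref{eq:down} keeps its productivity a fixed distance below $\bar\psi$. If $\bar\psi=\infty$, then \eqref{eq:prod} and $\theta_{ix}\le1/n$ bound its productivity by $2\Gamma\int_0^1g$. In both cases, a single number below $\bar\psi$ bounds all two-type productivities and $g^+$. By \eqref{eq:up}, $\PD$ exceeds that number once $\delta$ is small enough.

\textbf{Part 3.} For any balanced mechanism, $b_0\E[U]/\Gamma\le\bar\psi-\mathcal P(\pi)\le\Gamma b_1\E[U]$. Apply Theorem \ref{thm:rank}. $\blacksquare$

\proofof{Corollary \ref{cor:ic}}

Let $\bar V$ be the top of the support. DPM is balanced after any report, so a worker's utility per task never exceeds $\bar V$. Her gain is therefore at most $\bar V-n\sum_x\theta_{ix}v_i(x)$. By symmetry, this has expectation $\bar\psi-\PD$ for $\psi(v)=v$. Apply Parts 1 and 3 of Theorem \ref{thm:general}. Uniform valuations satisfy the hypotheses of Part 3. $\blacksquare$

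\section{Examples}

In the square market, the optimal plan is almost surely a perfect matching with mass $1/n$ on each of its pairs.

\proofof{Proposition \ref{prop:tail}}

First let $c_{ix}=\log E_{ix}$ with $E_{ix}$ standard exponential. This cost has a log-concave density. Let $\alpha,\beta$ be potentials for the square market without worker $1$ and type $1$. Put $A:=\sum_je^{\alpha_j}$ and $B:=\sum_ye^{\beta_y}$.

By \eqref{eq:key}, $\tau_{jy}:=G(\alpha_j+\beta_y)$ has mean at most $C/n$, and with probability tending to one all the $\tau_{jy}$ are at most $1/2$. In that case $e^{\alpha_j+\beta_y}=-\log(1-\tau_{jy})\le2\tau_{jy}$. So for an absolute constant $C_0$ and large $n$, we have $AB\le C_0n$ with probability at least $1/2$.

Let $\sigma:=\sqrt{8C_0K}$. Given the smaller market, the event
\[E_{1y}>\sigma e^{\beta_y}/B\ \text{ for all }y\ne1\qquad\text{and}\qquad E_{j1}>\sigma e^{\alpha_j}/A\ \text{ for all }j\ne1\]
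has probability $e^{-2\sigma}$. On this event, \eqref{eq:dual} shows that every perfect matching that avoids $(1,1)$ costs more than $\log(\sigma^2/(AB))+\sum_j\alpha_j+\sum_y\beta_y$. The best one containing $(1,1)$ costs $\log E_{11}+\sum_j\alpha_j+\sum_y\beta_y$. Hence $(1,1)$ is used if also $AB\le C_0n$ and $E_{11}\le8K/n$.

For large $n$, the independent event $7K/n\le E_{11}\le8K/n$ has probability at least $K/(2n)$ and implies $U_{11}>6K/n$. Summing over the $n^2$ pairs and using Lemma \ref{lem:convert},
\[\Pr(R>K)\ge\frac K4e^{-2\sigma}-e^{-2K}.\]
This is at least $2e^{-C\sqrt K}$ once $K$ exceeds an absolute constant. Smaller $K$ follow by monotonicity after enlarging $C$. Finally, condition each cost on a large compact interval. This preserves log-concavity and changes the law of the finite market by arbitrarily little in total variation. $\blacksquare$

\proofof{Proposition \ref{prop:irregular}}

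The idea is to make the optimal matching follow the greedy algorithm. The law of that algorithm is well known; see, for example, Ahlberg, Deijfen, and Sfragara (2024).

\textbf{Step 1.} The distribution.

Take integers $1=n_0<n_1<\cdots$, to be chosen below. Let $\lambda_0:=1$ and $\lambda_r:=\lambda_{r-1}/(3n_r)$. On the interval $A_r:=[n_r^{-3},\,n_{r-1}^{-3}-n_r^{-3}]$, set
\[Q(u):=\lambda_r\big(2-e^{-n_r^6u}\big).\]
Set $Q(1):=1$ and interpolate linearly across the gaps. Then $Q$ is continuous, strictly increasing, and piecewise smooth with values in $(0,1]$. It defines a density for $v$ on $[1/e,1]$.

\textbf{Step 2.} Likely events.

Hold $n_{r-1}$ fixed, let $n=n_r\to\infty$, and put $p:=\lceil\sqrt n\rceil$. Greedy repeatedly picks the smallest quantile among unmatched workers and types. Stop it when $p$ workers remain. I claim that with probability tending to one:
\begin{enumerate}
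\item[(i)] every quantile lies in $A_r$ or above $n_{r-1}^{-3}$, and any two differ by at least $n^{-5}$;
\item[(ii)] the quantiles picked by greedy sum to at least $\frac15\log n$;
\item[(iii)] its picks extend to a perfect matching with all quantiles in $A_r$.
\end{enumerate}
A union bound gives (i). For (ii), pass to the exponential variables $-\log(1-U_{ix})$. By memorylessness, the pick made with $k$ workers left exceeds the previous pick by $\xi_k/k^2$, where the $\xi_k$ are independent standard exponentials. The last pick has mean at most $1/p$. The sum of the picks is $\sum_{k=p+1}^n(k-p)\xi_k/k^2$, which has mean $\frac12\log n+O(1)$ and variance $o(1)$. Since $1-e^{-z}\ge z/2$ on $[0,1]$, (ii) follows.

For (iii), given the picks, the remaining $p^2$ quantiles are independent and uniform above the last pick. When that pick is small, each lies in $A_r$ with probability bounded away from zero. A random bipartite graph with two sides of size $p\to\infty$ and fixed positive edge probability has a perfect matching with probability tending to one (Erd\H{o}s and R\'enyi 1964).

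Choose each $n_r$ so that (i)--(iii) hold together with probability at least $1/2$.

\textbf{Step 3.} On these events, the optimal matching contains all of greedy's picks.

A quantile above $n_{r-1}^{-3}$ costs at least $\lambda_{r-1}>2n\lambda_r$, more than the whole matching in (iii). So the optimum uses only quantiles in $A_r$, and it maximizes $\sum e^{-n^6U_{ix}}$ among such matchings. By (i), each term of this form is at least $e^n>n$ times any term with a larger quantile. Suppose the optimum omits a greedy pick, and consider the first one omitted. Apart from the earlier picks, all pairs of the optimum have larger quantiles than this one. The matching in (iii) is then strictly better, a contradiction.

Hence $n\,\E[U]\ge\frac1{10}\log n$. Integrating Lemma \ref{lem:convert} gives $\E[R]\ge\frac1{60}\log n-\frac12$. $\blacksquare$

\proofof{Proposition \ref{prop:overstate}}

Let $n$ be odd and $X=\{x,y,z\}$, with $m_x=1/(4n)$ and $m_y=m_z$. Any positive arrival shares are compatible with these workload shares for suitable weights. For now, let $a_{iw}:=\log v_i(w)$ be standard exponential for each $w\in X$.

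\textbf{Step 1.} The recipient of $x$.

Let $d$ be the median of $a_{iy}-a_{iz}$ over workers, and let $s_i:=\max\{a_{iy}-d/2,\ a_{iz}+d/2\}$. Let $i^*$ maximize $a_{ix}-s_i$. Fill the workers above the median with $y$ and those below it with $z$, and split the median worker equally. Then give all of $x$ to $i^*$ in place of an equal mass of a type she holds. Finally, move mass $m_x/2$ of the median worker toward that type from the other of $y,z$. The result is a plan. It satisfies \eqref{eq:dual} with
\[\alpha_i=-s_i,\qquad\beta_y=-d/2,\qquad\beta_z=d/2,\qquad\beta_x=s_{i^*}-a_{i^*x}.\]
So DPM gives $x$ to $i^*$.

\textbf{Step 2.} Worker $1$ can receive $x$ however little she likes it.

Let $\mathcal E$ be the event that
\[a_{1y},a_{1z}\le\eta,\qquad\max\{a_{jy},a_{jz}\}\ge a_{jx}+2\eta\ \text{ for all }j\ne1,\qquad|d|\le\eta .\]
It is independent of $a_{1x}$. On $\mathcal E$, we have $a_{1x}-s_1>-3\eta/2\ge a_{jx}-s_j$ for all $j\ne1$, so $i^*=1$.

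For each $j$, the middle condition has probability tending to $2/3$ as $\eta\to0$. Fix $\eta>0$ so that it is at least $3/5$. Given the first two conditions, the differences $a_{jy}-a_{jz}$ for $j\ne1$ are i.i.d.\ and symmetric, and they put positive probability on $(-\eta,\eta)$. So the third condition has conditional probability tending to one as $n$ grows. Fix an odd $n$ large enough that $\Pr(\mathcal E)>2^{1-n}$.

\textbf{Step 3.} The comparison.

Let $0<\tau<\Pr(\mathcal E)-2^{1-n}$, and take $g(u)=\one\{u\le1-\tau\}$ for now. Let $f_x\to1$ with the workload shares fixed. By \eqref{eq:prod} and Step 2, the limit of $\PD$ is at most $1-\tau\Pr(\mathcal E)$. For $(x,y)$ and $(x,z)$ we have $\kappa<1$, so $p_{xy}=p_{xz}=1-2^{-n}$. By \eqref{eq:bound}, the limit of $\PB$ is
\[(1-2^{-n})g^++2^{-n}g^-\ge1-\tau^2-2^{1-n}\tau>1-\tau\Pr(\mathcal E).\]
Thus $\PD<\PB$ for $f_x$ close to one. The strict inequality survives adding a small bounded strictly increasing function to $\psi$. It also survives conditioning each $\log v_i(w)$ on a large compact interval, since $\psi$ is bounded. The resulting market satisfies all the stated conditions. $\blacksquare$

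\end{document}
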